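\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The limits of signed tensor contraction]{The limits of signed tensor contraction: from metric embeddings to a $\sqrt{\log n}$ barrier}
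\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recent refutations of the Exponential Time Hypothesis contract a bounded-degree tensor network on $n$ vertices in time $2^{O(n/\sqrt{\log n})}$. The method is to expand the network as a signed sum and to show, by averaging, that each term has a cheap contraction order. We determine how much better identities and better families of orders can contribute to this method. We allow arbitrary identities over any field, arbitrary auxiliary vertices and any distribution of orders that is common to all terms. With $R$ rounds of expansion and averaging, the exponent for a graph of treewidth $k-1$ is at least $\frac29k\,(C\sqrt{\log k})^{-R}$. For one round and bounded-degree expanders the optimal exponent is thus $n/\sqrt{\log n}$, up to a factor $(\log\log n)^{5/2}$. A power saving in the exponent, which a refutation of the Stearns--Hunt hypothesis would need, requires $\Omega(\log n/\log\log n)$ rounds. On cubic lattices of any fixed dimension, a bounded number of rounds improves the transfer-matrix exponent by at most a constant factor. We also find the optimal radius, $\Theta(1/\sqrt{\log n})$, for local decoding with short advice in any geometry of balanced cuts. These are theorems about a method, not lower bounds for all algorithms.
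\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

When a long-standing obstruction is circumvented, one would like to know where the next one lies. For the contraction of tensor networks the old obstruction was treewidth. Whatever the order in which the tensors are multiplied, some intermediate table is exponentially large in the treewidth of the graph \cite{MS08}. Fast matrix multiplication does not change this, because the table has full rank \cite{AKK22}.

This argument assumes a single order. Two crossing wires can be written as the sum of a tensor of small rank across one cut and a tensor of small rank across another. Such a decomposition is implicit in Hrube\v s' subquadratic sum-of-squares identities \cite{Hru24}. In October 2026, signed sums whose terms are contracted in different orders led to two subexponential algorithms for 3-SAT \cite{Ant26,Ope26}, against the Exponential Time Hypothesis \cite{IP01}. Further proofs \cite{MP26,Gas26} and a refutation of the Hyperclique Hypothesis \cite{Fis26} followed. For bounded-degree networks on $n$ vertices, the best known running time is
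\begin{equation}\label{eq:known}
2^{O(n/\sqrt{\log n})}
\end{equation}
by \cite[Thm.~D.1]{Ope26} and \cite[Thm.~27]{Gas26}.

Much now depends on whether \eqref{eq:known} can be improved. The hypothesis of Stearns and Hunt \cite{SH90}, which excludes time $2^{n^{1-\varepsilon}}$ for 3-SAT, has been proposed as the new basis of conditional lower bounds \cite{MIT26}. The same rate governs which quantum circuits the new algorithms can simulate \cite{MLY26}. Yet the square root in \eqref{eq:known} comes from particular choices: one identity for crossing wires, and the cuts of a grid or of a hypercube. The question we address is whether other identities and other cuts do better.

The closest earlier work examines the existing constructions. Majdoddin \cite{Maj26} proves a lower bound for a class of grid algorithms modelled on \cite{Ant26}. He also points out that a recursion with constant growth and a constant gain per level would give a power saving. Dias and Lima \cite{DL26} study the limits and constants of \cite{Ope26}. In another direction, partition rank has been related to circuit lower bounds in \cite{BKW26}, and Euclidean geometry to composition bounds in \cite{Sra26}. None of these results is used below.

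This paper leaves the identities and the cuts arbitrary, and fixes only the shape of the argument. In each \emph{round} the network is expanded as a sum of new networks, after which a part of the contraction order is drawn at random. The law of the order is the same for all terms. We write $\mw_R(G)$ for the best exponent obtained in $R$ rounds, and we prove
\begin{equation}\label{eq:mainintro}
\mw_R(G)\ \ge\ \frac29\,\frac{k}{(C\sqrt{\log k})^{R}}\,,\qquad k=\tw(G)+1\,,
\end{equation}
for every graph with at least one edge, where $C$ is an absolute constant. For $R=1$ and expanders this is sharp up to powers of $\log\log n$. In particular, nearly logarithmic depth is \emph{necessary} for a power saving. The square root in \eqref{eq:mainintro} is that of the Arora--Rao--Vazirani theorem on sparsest cuts \cite{ARV09}. It enters through a quantity that signed sums cannot decrease by much, namely the total variation of a function on the vertices.

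We do not prove the Stearns--Hunt hypothesis, which would imply $\mathrm P\neq\mathrm{NP}$, and we do not improve \eqref{eq:known}. Our bound also leaves room for savings by larger powers of $\log n$ when $R\geq2$. What remains open is listed in Section \ref{sec:outlook}.

The paper is organized as follows. Section \ref{sec:defs} introduces expansions and the mean width. In Section \ref{sec:general} we derive a general lower bound in terms of Lipschitz functions. The main results, for arbitrary graphs and for lattices, are proved in Sections \ref{sec:tw} and \ref{sec:lattice}. Section \ref{sec:decoding} treats local decoding with advice. After the conclusions and the outlook, Appendices \ref{app:A} and \ref{app:B} give the constructions that show the bounds to be sharp.

\section{Signed expansions of tensor networks}\label{sec:defs}

Graphs are finite and have no loops, but they may have multiple edges. Each edge carries one bit. We write $\delta_G(S)$ for the set of edges with exactly one end in $S$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. Logarithms are binary. The field $\F$ is arbitrary unless we say otherwise.

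\subsection{Graph tensors}
A \emph{table} at a vertex $v$ of $G$ is a function $\{0,1\}^{\delta_G(v)}\to\F$. The tables at $v$ form a vector space $H^G_v$. Contracting a network on $G$ means evaluating the multilinear form
\[
T_G\big((h_v)_v\big)=\sum_{x\in\{0,1\}^{E(G)}}\ \prod_{v\in V(G)}h_v\big(x|_{\delta_G(v)}\big)\,,\qquad h_v\in H_v^G\,.
\]

\begin{definition}
Let $V(G)\subseteq V(G')$. A multilinear form on $\prod_vH_v^G$ is \emph{carried by} $G'$ if it arises from $T_{G'}$ by
\begin{itemize}
\item composing with a linear map $H_v^G\to H_v^{G'}$ at each $v\in V(G)$, and
\item inserting a fixed table at every other vertex of $G'$.
\end{itemize}
An \emph{expansion} of $G$ is a list of graphs $G_1,\dots,G_M$ such that $T_G=T_1+\dots+T_M$ for some forms $T_j$ carried by $G_j$.
\end{definition}

The sizes and degrees of the $G_j$ are unrestricted, and nothing is charged for finding the expansion. Signs and other coefficients are absorbed in the linear maps.

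Fix a set $V$ of at least two \emph{terminals}, to be thought of as the vertices of the original network. For $S\subseteq V\subseteq V(G')$ put
\[
\cut_{G'}(S)=\min\big\{|\delta_{G'}(U)| : U\subseteq V(G'),\ U\cap V=S\big\}\,.
\]
Let $T$ be a form with arguments indexed by $V$, and let $\rk_ST$ be its rank as a bilinear form between the arguments in $S$ and those in $V\setminus S$. If $T$ is carried by $G'$, then fixing the bits on a minimum cut shows that
\begin{equation}\label{eq:rankcut}
\rk_ST\le 2^{\cut_{G'}(S)}\,.
\end{equation}

\subsection{Schedules and the mean width}
A \emph{contraction tree} is a tree with leaf set $V$ whose other vertices have degree three. Each of its edges divides $V$ into two \emph{sides}. An order of pairwise contractions of $G'$ induces such a tree. For each side $S$, it creates a table with at least $2^{\cut_{G'}(S)}$ entries.

\begin{definition}\label{def:mw}
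A \emph{schedule with no rounds} is a contraction tree $\tau$ on $V$. A \emph{schedule with $R\ge1$ rounds} is a finitely supported probability distribution $\nu$ on schedules with $R-1$ rounds. For a graph $G'$ containing $V$, set
\begin{align*}
\val(G',\tau)&=\max\big\{\cut_{G'}(S): S\text{ is a side of }\tau\big\}\,,\\
\val(G',\nu)&=\inf\Big\{\log M+\max_{1\le j\le M}\ \E_{\nu'\sim\nu}\val(G_j,\nu')\Big\}\,,
\end{align*}
where the infimum runs over all expansions $G_1,\dots,G_M$ of $G'$. The \emph{mean width} $\mw_R(G)$ is the infimum of $\val(G,\nu)$ over all schedules with $R$ rounds on $V=V(G)$.
\end{definition}

The number $\mw_0(G)$ is the carving width of $G$, and the trivial expansion gives $\mw_{R+1}\le\mw_R$.

The randomness belongs to the analysis. An algorithm continues each term $G_j$ with the best $\nu'$, which is at least as good as the average one. By induction, for any $x>\mw_R(G)$ this writes $T_G$ as a sum of forms carried by graphs $G_i$, each with its own tree $\tau_i$, such that
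\[
\sum_i2^{\val(G_i,\tau_i)}\le2^x\,.
\]
Later expansions may depend on the earlier terms and on the earlier choices. The definition imposes two restrictions. The probabilities do not depend on the term, and each identity holds for all tables at the vertices of the current graph.

\begin{example}[Two crossing wires]\label{ex:cross}
For bits $x,y,u,v$ one has
\[
[x=v]\,[y=u]=[x=u]\,[y=v]-(y-x)(v-u)\,.
\]
Let $G$ consist of two disjoint bundles of $\lambda$ edges, placed as the diagonals of a square. The $\lambda$-th tensor power of the identity splits $T_G$ into two forms. One has rank at most $12^{\lambda/2}$ across the rows, and the other has rank at most $12^{\lambda/2}$ across the columns; see \cite[Lemma 8]{Gas26}, after \cite{Ant26}. Each form is carried by a tree-shaped graph with two new vertices. Drawing rows or columns with equal probability gives
\[
\mw_1(G)\le 2+\big(1+\tfrac14\log12\big)\lambda<2+1.9\,\lambda\,,
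\]
although $T_G$ has rank $2^{2\lambda}$ across both of these cuts.
\end{example}

\begin{remark}
Definition \ref{def:mw} is modelled on the known analyses. The one in \cite[Sec.~3]{Gas26} applies Example \ref{ex:cross} to all rectangles of a grid, and then averages over rows and columns and over a random grouping. Each level replaces the number of vertices by a fixed root of it, so there are $O(\log\log n)$ levels. The hypercube construction of Appendix \ref{app:B} has a single round. No proof below depends on this comparison.
\end{remark}

\section{Bounding the mean width}\label{sec:general}

Let $f:V\to\mathbb R$ and $V\subseteq V(G')$. The \emph{total variation} of $f$ on $G'$ is
\[
\TV_{G'}(f)=\min\Big\{\sum_{ab\in E(G')}|F(a)-F(b)|\ :\ F:V(G')\to\mathbb R,\ F|_V=f\Big\}\,.
\]
Write $S^t=\{v\in V:f(v)\le t\}$. Integrating over the level sets of an optimal $F$ gives
\begin{equation}\label{eq:coarea}
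\int_0^1\cut_{G'}(S^t)\,\mathrm dt\le\TV_{G'}(f)\,.
\end{equation}
Equality holds if $V(G')=V$ and $f$ takes values in $[0,1]$. We follow the total variation through the two halves of a round.

\subsection{Ranks across nested cuts}
Example \ref{ex:cross} uses two cuts that cross each other. Nested cuts allow no such saving. The special role of noncrossing cuts is known from the quantum functionals of \cite{CVZ23}. We need an exact statement that holds over every field.

\begin{prop}\label{thm:nested}
Enumerate the vertices of $G$ as $v_1,\dots,v_n$, and let $L_s=\{v_1,\dots,v_s\}$. If $T_G=T_1+\dots+T_M$, then for any $s_1,\dots,s_M\in\{1,\dots,n-1\}$,
\[
\sum_{j=1}^M\frac{\rk_{L_{s_j}}T_j}{2^{|\delta_G(L_{s_j})|}}\ \ge\ 1\,.
\]
\end{prop}

\begin{proof}
Let $H_{\le s}=H^G_{v_1}\otimes\dots\otimes H^G_{v_s}$, and let $B_s$ be the space of functions on $\{0,1\}^{\delta_G(L_s)}$. Summing over the edges inside $L_s$ defines a linear map $\varphi_s:H_{\le s}\to B_s$. Here $\varphi_0$ is the identity of $\F$ and $\varphi_n=T_G$.

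Let $Z_j\subseteq H_{\le s_j}$ be the left kernel of $T_j$ across $L_{s_j}$. Its codimension is $r_j=\rk_{L_{s_j}}T_j$. Define
\[
K_0=\F\,,\qquad K_s=\big(K_{s-1}\otimes H^G_{v_s}\big)\cap\bigcap_{j:\,s_j=s}Z_j\,,\qquad
\theta_s=\frac{\dim\varphi_s(K_s)}{\dim B_s}\,.
\]
Every $T_j$ vanishes on $K_n$. Hence $\theta_n=0$, whereas $\theta_0=1$. It therefore suffices to prove
\begin{equation}\label{eq:theta}
\theta_s\ge\theta_{s-1}-\sum_{j:\,s_j=s}\frac{r_j}{\dim B_s}\,.
\end{equation}

Write $B_{s-1}=P\otimes X$ and $B_s=Q\otimes X$. The factor $P$ belongs to the edges from $L_{s-1}$ to $v_s$, and $Q$ to the edges from $v_s$ to later vertices. The factor $X$ belongs to the edges from $L_{s-1}$ to vertices after $v_s$. Then $H^G_{v_s}=\mathrm{Hom}(P,Q)$ and
\[
\varphi_s(g\otimes h)=(h\otimes\mathrm{id}_X)\,\varphi_{s-1}(g)\,.
\]
Let $X'\subseteq X$ be the smallest subspace with $\varphi_{s-1}(K_{s-1})\subseteq P\otimes X'$. Since $h$ ranges over all linear maps,
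\[
\varphi_s\big(K_{s-1}\otimes H^G_{v_s}\big)=Q\otimes X'\,.
\]
This space has relative dimension $\dim X'/\dim X\ge\theta_{s-1}$ in $B_s$. Intersecting the domain with the spaces $Z_j$ lowers the dimension of the image by at most the sum of their codimensions. This proves \eqref{eq:theta}.
\end{proof}

\subsection{Total variation under expansions}

\begin{prop}\label{thm:expansion}
Let $f:V\to[0,1]$ and $V\subseteq V(G')$. Every expansion $G_1,\dots,G_M$ of $G'$ satisfies
\[
\TV_{G'}(f)\le\log M+\max_j\TV_{G_j}(f)\,.
\]
\end{prop}

\begin{proof}
We first remove the vertices of $G'$ that are not terminals. We do so by routing wires along a flow, as in the quantum max-flow/min-cut theorem of \cite{CFS16}.

Orient the edges of $G'$ arbitrarily. By linear programming duality, $\TV_{G'}(f)$ is the maximum of
\begin{equation}\label{eq:flow}
\sum_{v\in V}f(v)\cdot(\text{net inflow of }\phi\text{ at }v)
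\end{equation}
over all flows $\phi:E(G')\to[-1,1]$ that are conserved outside $V$. The incidence matrix is totally unimodular, so some optimal $\phi$ takes values in $\{-1,0,1\}$.

Direct the edges with $\phi\ne0$ along the flow. At each vertex outside $V$, pair the incoming edges with the outgoing ones. This partitions these edges into closed trails and trails from one terminal to another. Discard the closed trails. Let $G''$ be the graph on $V$ with one edge for each remaining trail. A trail from $u$ to $v$ contributes $f(v)-f(u)$ to \eqref{eq:flow}, so
\begin{equation}\label{eq:Gpp}
\TV_{G''}(f)\ge\TV_{G'}(f)\,.
\end{equation}

At each vertex outside $V$, insert the table that equates the bits on consecutive edges of a remaining trail and sets all other bits to zero. At each terminal, set the bits on unused edges to zero. This turns $T_{G'}$ into $T_{G''}$. Applied to the given expansion, it yields $T_{G''}=\sum_jT''_j$ with $T''_j$ carried by $G_j$.

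Put $g=\TV_{G'}(f)-\max_j\TV_{G_j}(f)$. We may assume $g>0$. By \eqref{eq:coarea} and \eqref{eq:Gpp}, each $j$ satisfies
\[
\int_0^1\big(|\delta_{G''}(S^t)|-\cut_{G_j}(S^t)\big)\,\mathrm dt\ge g\,.
\]
Hence the integrand is at least $g$ at some point $t_j$. The sets $S^{t_j}$ are then nonempty and proper, and they are initial segments of $V$ sorted by $f$. Proposition \ref{thm:nested} for $G''$, together with \eqref{eq:rankcut}, gives
\[
1\le\sum_j2^{\cut_{G_j}(S^{t_j})-|\delta_{G''}(S^{t_j})|}\le M\,2^{-g}\,.\qedhere
\]
\end{proof}

\subsection{Total variation under averaging}

\begin{prop}\label{thm:averaging}
Let $f_\omega:V\to\mathbb R$ be a random function with finitely many outcomes. Suppose that $f:V\to\mathbb R$ satisfies
\begin{equation}\label{eq:Lip}
|f(u)-f(v)|\le\E_\omega|f_\omega(u)-f_\omega(v)|\qquad\text{for all }u,v\in V\,.
\end{equation}
Then $\TV_{G'}(f)\le\E_\omega\TV_{G'}(f_\omega)$ for every graph $G'$ containing $V$.
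\end{prop}

\begin{proof}
Let $F_\omega$ be an optimal extension of $f_\omega$. Then $\rho(a,b)=\E_\omega|F_\omega(a)-F_\omega(b)|$ is a pseudometric on $V(G')$, and $f$ is $1$-Lipschitz for it on $V$. The McShane extension $F(a)=\min_{v\in V}\{f(v)+\rho(a,v)\}$ agrees with $f$ on $V$ and is $1$-Lipschitz. Therefore
\[
\TV_{G'}(f)\le\sum_{ab\in E(G')}\rho(a,b)=\E_\omega\TV_{G'}(f_\omega)\,.\qedhere
\]
\end{proof}

\subsection{The general structure of the lower bound}

\begin{definition}
A function is \emph{admissible} for a contraction tree if it is the indicator of one of its sides. A function $f:V\to[0,1]$ is \emph{admissible} for a schedule $\nu$ with $R\ge1$ rounds if \eqref{eq:Lip} holds with $\omega\sim\nu$, for some functions $f_\omega$ that are admissible for the schedules $\omega$.
\end{definition}

\begin{cor}\label{thm:admissible}
If $f$ is admissible for $\nu$, then $\val(G',\nu)\ge\TV_{G'}(f)$ for every graph $G'$ containing $V$.
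\end{cor}

\begin{proof}
We use induction on the number of rounds. For a tree, the claim follows from $\TV_{G'}(\one_S)\le\cut_{G'}(S)$. Otherwise take any expansion $G_1,\dots,G_M$ of $G'$. The induction hypothesis, Proposition \ref{thm:averaging} and Proposition \ref{thm:expansion} give, in this order,
\begin{align*}
\log M+\max_j\E_\omega\val(G_j,\omega)&\ge\log M+\max_j\E_\omega\TV_{G_j}(f_\omega)\\
&\ge\log M+\max_j\TV_{G_j}(f)\ \ge\ \TV_{G'}(f)\,.\qedhere
\end{align*}
\end{proof}

The identities have now disappeared from the problem. It remains to find admissible functions of large variation, which is a question about finite metric spaces.

\section{Graphs of arbitrary treewidth}\label{sec:tw}

\subsection{Spread of a function}
For $W\subseteq V$ with $|W|=k\ge2$, define the \emph{spread} of $f$ on $W$ by
\[
\sigma(f)=\frac1{k^2}\sum_{u,v\in W}|f(u)-f(v)|\,.
\]
The next two claims are standard, and we include their short proofs.

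\begin{claim}\label{thm:balanced}
Every contraction tree has a side $S$ with $\sigma(\one_S)\ge4/9$.
\end{claim}

\begin{proof}
It suffices to find a side with $k/3\le|S\cap W|\le2k/3$. If there is none, direct each edge towards the side holding more than $2k/3$ elements of $W$. Some vertex is a sink. It is not a leaf, since $1\le 2k/3$. Hence its three branches each hold fewer than $k/3$ elements of $W$, which is absurd.
\end{proof}

\begin{claim}\label{thm:linked}
Let $G$ have vertex set $V$ and $k=\tw(G)+1\ge2$. There is a set $W$ of $k$ vertices such that $\TV_G(f)\ge\frac k2\,\sigma(f)$ for all $f:V\to[0,1]$.
\end{claim}

\begin{proof}
A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. By the theorem of Seymour and Thomas \cite{ST93}, $G$ has a bramble whose smallest hitting set $W$ has size $k$. We show that
\begin{equation}\label{eq:linked}
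|\delta_G(S)|\ge\min\{|W\cap S|,|W\setminus S|\}\qquad\text{for all }S\subseteq V\,.
\end{equation}

Suppose not, and let $Z$ consist of one end of each edge of $\delta_G(S)$. The set $(W\setminus S)\cup Z$ has fewer than $k$ elements, so it misses some member $X$ of the bramble. This $X$ meets $W\cap S$, is connected and avoids $Z$. Thus $X\subseteq S\setminus Z$. Symmetrically, some member $Y$ lies in $V\setminus(S\cup Z)$. Then $X$ and $Y$ are disjoint and not joined by an edge, a contradiction.

The right-hand side of \eqref{eq:linked} is at least $|W\cap S|\,|W\setminus S|/k=\frac k2\sigma(\one_S)$. Integrating over the level sets of $f$ finishes the proof.
\end{proof}

We use the following two forms of the theorem of Arora, Rao and Vazirani. They hold for all metrics of negative type, a class that contains the $L_1$ metrics. The formulation by maps to the line comes from \cite{Rab08,FHL08}.

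\begin{theorem}[\cite{ARV09}; see also \cite{FHL08}]\label{thm:ARV}
There are absolute constants $C\geq1$ and $a>0$ such that the following hold for every set $W$ of $k\ge2$ points.
\begin{enumerate}
\item For every $L_1$ pseudometric $\rho$ on $W$ there is a $1$-Lipschitz map $g:W\to\mathbb R$ with
\[
\sum_{u,v}|g(u)-g(v)|\ge\frac1{C\sqrt{\log k}}\sum_{u,v}\rho(u,v)\,.
\]
\item Let $S$ be a random subset of $W$ with $k/3\le|S|\le2k/3$, and let $\rho(u,v)$ be the probability that $S$ separates $u$ from $v$. Then there are sets $A,B\subseteq W$, each of size at least $ak$, with $\rho(A,B)\ge a/\sqrt{\log k}$.
\end{enumerate}
\end{theorem}

\subsection{Main claim}

\begin{theorem}\label{thm:main}
Over any field, every graph $G$ with $k=\tw(G)+1\ge2$ satisfies
\[
\mw_R(G)\ \ge\ \frac29\,\frac{k}{(C\sqrt{\log k})^R}\qquad\text{for all }R\ge0\,.
\]
\end{theorem}

\begin{proof}
Take $W$ from Claim \ref{thm:linked}. We show by induction that every schedule with $R$ rounds has an admissible function $f$ with
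\begin{equation}\label{eq:spread}
\sigma(f)\ge\tfrac49\,(C\sqrt{\log k})^{-R}\,.
\end{equation}
For $R=0$ this is Claim \ref{thm:balanced}.

Let $\nu$ have $R\ge1$ rounds. For each $\omega$ in its support, take the function $f_\omega$ given by the induction hypothesis. Then
\[
\rho(u,v)=\E_{\omega\sim\nu}|f_\omega(u)-f_\omega(v)|
\]
is an $L_1$ pseudometric on $V$, bounded by $1$. Its average over $W\times W$ is $\E_\omega\sigma(f_\omega)$. Theorem \ref{thm:ARV}(1) gives a $1$-Lipschitz function on $W$ whose spread is at least $\E_\omega\sigma(f_\omega)/(C\sqrt{\log k})$. Extend it to a $1$-Lipschitz function on $V$, and subtract the minimum. The result $f$ takes values in $[0,1]$, because $\rho\le1$. It is admissible for $\nu$ and satisfies \eqref{eq:spread}.

Corollary \ref{thm:admissible} and Claim \ref{thm:linked} now give $\val(G,\nu)\ge\TV_G(f)\ge\frac k2\sigma(f)$.
\end{proof}

\begin{cor}\label{thm:expanders}
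Consider graphs $G$ on $n$ vertices with bounded degree and treewidth $\Omega(n)$, for instance expanders.
\begin{enumerate}
\item Over $\mathbb C$,
\[
\Omega\Big(\frac n{\sqrt{\log n}}\Big)\le\mw_1(G)\le O\Big(\frac{n\,(\log\log n)^{5/2}}{\sqrt{\log n}}\Big)\,.
\]
\item If $R=O(\log\log n)$, then $\mw_R(G)\ge n\cdot2^{-O((\log\log n)^2)}$.
\item If $\mw_R(G)\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, then $R\ge(2\varepsilon-o(1))\log n/\log\log n$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bound in (1) is Proposition \ref{thm:upper}. Everything else follows from Theorem \ref{thm:main}, since $\log(C\sqrt{\log k})=(\frac12+o(1))\log\log n$.
\end{proof}

\subsection{Schedules with few branches}
A second bound does not depend on the number of rounds. A \emph{branch} of a schedule is a sequence of successive draws, of positive probability, that ends in a tree.

\begin{prop}\label{thm:branches}
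If $k=\tw(G)+1\ge2$ and $\nu$ has at most $K$ branches, then
\[
\val(G,\nu)\ge\frac29\,\frac k{\sqrt{2K}}\,.
\]
\end{prop}

\begin{proof}
Take $W$ from Claim \ref{thm:linked}. Let the branch $\beta$ have probability $p_\beta$, and let $S_\beta$ be the side of its tree given by Claim \ref{thm:balanced}. Choose $g_\beta=\one_{S_\beta}$ or $g_\beta=1-\one_{S_\beta}$ by independent fair coins. The mean of the functions $f_\omega$ always satisfies \eqref{eq:Lip}. By induction on the rounds, $f=\sum_\beta p_\beta g_\beta$ is therefore admissible for every outcome of the coins.

Fix $u,v$, and let $\sum'$ run over the branches for which $S_\beta$ separates them. The Khintchine inequality $\E|\sum_i\pm c_i|\ge(\frac12\sum_ic_i^2)^{1/2}$ of \cite{Sza76} and the Cauchy--Schwarz inequality give
\[
\E|f(u)-f(v)|\ge\Big(\tfrac12\sum\nolimits'p_\beta^2\Big)^{1/2}\ge\frac1{\sqrt{2K}}\sum\nolimits'p_\beta\,.
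\]
Averaging over $u,v\in W$, we find an outcome with $\sigma(f)\ge\frac49(2K)^{-1/2}$. We conclude as in Theorem \ref{thm:main}.
\end{proof}

With $K=O(\log n)$ branches, the exponent in \eqref{eq:known} thus cannot be improved by more than a constant factor, whatever the identities are. With a bounded number of choices per round, a power saving needs $\Omega(\log n)$ rounds.

\section{Cubic lattices in any dimension}\label{sec:lattice}

On the grid $\{1,\dots,\ell\}^d$, contraction in lexicographic order gives the transfer-matrix exponent $O_d(\ell^{d-1})$. Theorem \ref{thm:main} leaves room for a gain of $\sqrt{\log\ell}$ per round. We show that there is no such gain.

\begin{theorem}\label{thm:lattice}
For all $d\ge2$ and $R\ge1$ there is $c_{d,R}>0$ with the following property. If $G$ has the grid $\{1,\dots,\ell\}^d$ as a minor, with $\ell\ge2$, then over any field
\[
\mw_R(G)\ge c_{d,R}\,\ell^{d-1}\,.
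\]
\end{theorem}

For example, consider a circuit on $q$ qubits whose graph of gates has a three-dimensional grid of side $\Omega(\sqrt q)$ as a minor. Its mean width is $\Omega(q)$ for every fixed $R$. This is the order of the exponent of state-vector simulation.

\subsection{Spread at all scales}
Let $L=2^h$ with $\ell/2<L\le\ell$, and let $\Lambda$ be the subgrid of side $L$. Choose one vertex of $G$ in each of its branch sets, and identify the resulting set $W$ with $\Lambda$. For $0\le i\le h$, the \emph{blocks of level $i$} are the $2^{di}$ dyadic subcubes of side $L/2^i$. For $i>h$ they are the single points.

Let $\rho$ be a pseudometric on $V=V(G)$. Draw $u$ uniformly from $W$, and then $v$ uniformly from the level-$i$ block of $u$. Put
\[
\Delta_i(\rho)=\E\,\rho(u,v)\,,\qquad\Psi_\alpha(\rho)=\sum_{i\ge0}2^{\alpha i}\Delta_i(\rho)\,.
\]
Both quantities are linear in $\rho$, and $\Delta_i=0$ for $i\ge h$. For a function $f$ we use the same notation with $\rho(u,v)=|f(u)-f(v)|$. In particular $\Delta_0(f)=\sigma(f)$.

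\begin{claim}\label{thm:poincare}
Every $f:V\to\mathbb R$ satisfies $\TV_G(f)\ge L^{d-1}\,\Psi_{1/2}(f)/(4d)$.
\end{claim}

\begin{proof}
In a block of side $r=L/2^i$, join each ordered pair of points by the path that corrects the coordinates one after another. An edge lies on at most $r^{d+1}/2$ of these paths. Level $i$ has $L^dr^d$ ordered pairs in total, so
\[
\Delta_i(f)\le\frac{r}{2L^d}\TV_\Lambda(f|_W)=\frac{2^{-i}}{2L^{d-1}}\TV_\Lambda(f|_W)\,.
\]
Since $\sum_i2^{-i/2}<4$, we get $\Psi_{1/2}(f)\le2\TV_\Lambda(f|_W)/L^{d-1}$.

Route each edge of $\Lambda$ along a path of $G$ inside its two branch sets. An edge of $G$ is used at most $2d$ times. Hence $\TV_\Lambda(f|_W)\le2d\,\TV_G(f)$.
\end{proof}

\subsection{One round}
We use Bourgain's theorem \cite{Bou85} in the form proved in \cite{LLR95}. There is an absolute constant $b\ge1$ such that every pseudometric space with at most $P$ points, $P\ge2$, has a random nonempty subset $Z$ with
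\begin{equation}\label{eq:Bourgain}
\E_Z|\rho(x,Z)-\rho(y,Z)|\ge\frac{\rho(x,y)}{b\log P}\qquad\text{for all }x,y\,.
\end{equation}
Applied at level $i$, it loses a factor linear in $i$. An arbitrarily small increase of $\alpha$ pays for this loss.

\begin{claim}\label{thm:round}
For $0\le\alpha<\alpha'$ there is $c=c(\alpha,\alpha',d)>0$ with the following property. For every pseudometric $\rho\le1$ on $V$, some $1$-Lipschitz function $f:V\to[0,1]$ satisfies $\Psi_{\alpha'}(f)\ge c\,\Psi_\alpha(\rho)$.
\end{claim}

\begin{proof}
Put $\beta=(\alpha+\alpha')/2$. Choose $i$ maximizing $2^{\beta i}\Delta_i(\rho)$, and write $\Delta=\Delta_i(\rho)$. Then
\begin{equation}\label{eq:geom}
\Psi_\alpha(\rho)\le\frac{2^{\beta i}\Delta}{1-2^{\alpha-\beta}}\,.
\end{equation}
Fix $j_0\ge1$, depending only on $\beta$ and $d$, such that $2^{\beta j}\ge16\,bdj$ for all $j\ge j_0$. Set $j=i+j_0$ and $\lambda=bd(i+j)$, so that $1\le\lambda\le2bdj$. The choice of $i$ gives
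\[
\eta:=\Delta_{i+j}(\rho)\le2^{-\beta j}\Delta\le\frac\Delta{8\lambda}\,.
\]

In each block of level $i+j$, choose as centre a point with the least mean distance to the points of the block. Let $\bar u$ be the centre of the block of $u$. For uniform $u\in W$ we have $\E\,\rho(u,\bar u)\le\eta$. There are at most $2^{d(i+j)}$ centres. Apply \eqref{eq:Bourgain} to them, and define $f=\rho(\,\cdot\,,Z)$ on all of $V$. This function is $1$-Lipschitz and takes values in $[0,1]$.

In the definition of $\Delta_i$, each of $u$ and $v$ is uniform on $W$. Two uses of the triangle inequality give
\[
\E_Z\Delta_i(f)\ \ge\ \frac{\E\,\rho(\bar u,\bar v)}\lambda-2\eta\ \ge\ \frac{\Delta-2\eta}\lambda-2\eta\ \ge\ \frac\Delta\lambda-4\eta\ \ge\ \frac\Delta{2\lambda}\,.
\]
For some $Z$ we thus have
\[
\Psi_{\alpha'}(f)\ge2^{\alpha'i}\Delta_i(f)\ge\frac{2^{(\alpha'-\beta)i}}{2bd\,(2i+j_0)}\cdot2^{\beta i}\Delta\,.
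\]
The fraction is bounded below by a positive constant independent of $i$. Together with \eqref{eq:geom}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Put $\alpha_r=r/(2R)$. We show that for $0\le r\le R$, every schedule with $r$ rounds has an admissible function $f$ with $\Psi_{\alpha_r}(f)\ge c_r$, where $c_r>0$ depends only on $r$, $R$ and $d$.

Claim \ref{thm:balanced} gives $c_0=4/9$. For the inductive step, the pseudometric $\rho(u,v)=\E_\omega|f_\omega(u)-f_\omega(v)|$ has $\Psi_{\alpha_{r-1}}(\rho)\ge c_{r-1}$ by linearity. Claim \ref{thm:round} then provides the admissible function.

For $r=R$, Corollary \ref{thm:admissible} and Claim \ref{thm:poincare} give $\val(G,\nu)\ge c_R(\ell/2)^{d-1}/(4d)$.
\end{proof}

\section{Better local decoding in another geometry?}\label{sec:decoding}

The hypercube construction rests on an information-theoretic fact. After a short global message, each vertex can recover the data of its neighbours from vertices that a random cut rarely separates from it. One might hope to improve this by changing the cuts or by using nonlinear codes. Neither change helps.

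\begin{definition}
Let $G$ have vertex set $V$ of size $n$. Let $S\subseteq V$ be a random set with $n/3\le|S|\le2n/3$, and let $\rho(u,v)$ be the probability that $S$ separates $u$ from $v$. Let $\Sigma$ be a finite alphabet with at least two letters. A \emph{decoding scheme of rate $\varepsilon$ and radius $\eta$} is a map $\mathsf m$ on $\Sigma^V$, with at most $|\Sigma|^{\varepsilon n}$ values, that has the following property. For every $v\in V$, the message $\mathsf m(x)$ and the letters $x_u$ with $\rho(u,v)\le\eta$ determine $x_w$ for all neighbours $w$ of $v$.
\end{definition}

\begin{prop}\label{thm:decoding}
\leavevmode
\begin{enumerate}
\item Suppose that every set $U$ of at most $n/2$ vertices has at least $\kappa|U|$ neighbours outside $U$. Then every decoding scheme, for every law of $S$, satisfies
\[
\varepsilon+\frac2a\,\eta\sqrt{\log n}\ \ge\ a\kappa\,,
\]
with $a$ as in Theorem \ref{thm:ARV}.
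\item Fix $D$, $0<\varepsilon<1/2$ and a finite field $\Sigma$ of odd characteristic. For large $n$, every graph of maximum degree $D$ has a law of $S$ and a linear decoding scheme of rate $\varepsilon$ and radius $O(\sqrt{\log(D/\varepsilon)/\log n})$.
\end{enumerate}
For bounded-degree expanders and small constant rate, the optimal radius is thus $\Theta(1/\sqrt{\log n})$.
\end{prop}

\begin{proof}
(1) Take $A$ and $B$ from Theorem \ref{thm:ARV}(2), and put $\gamma=a/\sqrt{\log n}$. The open $\gamma/2$-neighbourhoods of $A$ and $B$ are disjoint. We may therefore assume that the one of $A$ has at most $n/2$ vertices. For $t\in[0,\gamma/2)$ let
\[
U=\{v:\rho(v,A)\le t\}\,,\qquad U'=\{v:t<\rho(v,A)\le t+\eta\}\,.
\]
For uniform $t$, a vertex lies in $U'$ with probability at most $2\eta/\gamma$. Fix $t$ with $|U'|\le2\eta n/\gamma$.

Let $Y$ be the set of neighbours of $U$ outside $U\cup U'$. Since $an\le|U|\le n/2$, we have $|Y|\ge a\kappa n-2\eta n/\gamma$. The vertices of $U$ read letters only in $U\cup U'$, and together they recover $x|_Y$. Once the letters outside $Y$ are fixed, $\mathsf m$ is therefore injective on $\Sigma^Y$. Hence $\varepsilon n\ge|Y|$.

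(2) Replace each edge by two opposite arcs, so that the degree is at most $2D$, and use the placement and slices of Appendix \ref{app:A}. Let $S$ be a uniformly random coordinate cut. In each slice, let $x(u)$ be the letter at the tail of the arc that leaves the site $u$, or $0$ if there is no such arc.

The message consists of the coefficients $\hat x(\xi)$ with $\xi\in\Xi_s$, for all slices. By \eqref{eq:Q} and \eqref{eq:Xi}, it has at most $12Dn\,\mathrm e^{-r^2/(2K)}$ letters. This is at most $\varepsilon n$ for $r=\lceil\sqrt{2K\ln(12D/\varepsilon)}\,\rceil$. By \eqref{eq:shift}, the head of an arc recovers the letter at its tail from the message and from sites within Hamming distance $r$. The radius is therefore at most $r/K$.
\end{proof}

\section{Conclusions}

We bounded the exponent that signed expansions and averaging can achieve in tensor contraction, uniformly in the identities, the field and the family of contraction orders. The algebraic input is that an expansion into $M$ terms lowers the total variation of a function by at most $\log M$ in at least one term. The geometric input is that a random function can be replaced by a single Lipschitz function, at the price of the average distortion of $L_1$ into the line.

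On expanders this price is $\sqrt{\log n}$, and one round attains it up to powers of $\log\log n$. On lattices it is a constant. Within this method, no choice of identities refutes the Stearns--Hunt hypothesis in $o(\log n/\log\log n)$ rounds.

\section{Outlook}\label{sec:outlook}

\begin{itemize}
\item \emph{Many rounds.} Theorem \ref{thm:main} loses a factor in every round, and it says nothing once $R$ is about $2\log n/\log\log n$. We do not know whether $\mw_R(G)\ge n/(\log n)^{O(1)}$ holds for expanders uniformly in $R$.
\item \emph{Distributions that depend on the term.} If each term may choose its own distribution, there is no averaging left. One then faces a partition rank over all balanced cuts, as in \cite{BKW26}, and our argument does not apply.
\item \emph{The remaining factor.} It would be interesting to remove the factor $(\log\log n)^{5/2}$ from Corollary \ref{thm:expanders}(1). This would give \eqref{eq:known} as the exact one-round exponent, up to a constant.
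\end{itemize}

\appendix

\section{Shifts on the hypercube}\label{app:A}

The idea of deforming a flip of all bits by a polynomial in the flips of single bits, with a correction of low rank in the Hadamard basis, is that of \cite{Ope26}; see the description in \cite[Remark 9]{Gas26}. We claim no novelty for it. We give a complete version here in order to verify that it fits Definition \ref{def:mw}.

Let $G$ have $n$ vertices and maximum degree at most $D$, where $D$ is fixed and $n$ is large. Orient its edges. Put $K=\lfloor(\log n)/10\rfloor$ and $N=2^K$, and call the elements of $\F_2^K$ \emph{sites}.

\begin{claim}
The vertices can be placed on the sites so that each site holds between $2n/(3N)$ and $4n/(3N)$ vertices, and at most $c=\lceil2Dn/N^2\rceil$ edges run from any given site to any given site.
\end{claim}

\begin{proof}
Place the vertices independently and uniformly. The number of vertices on a site has variance at most $n/N$. The number of edges for an ordered pair of sites has mean at most $Dn/(2N^2)$ and variance at most $D^2n$. By Chebyshev's inequality and a union bound, the placement fails with probability at most $9N^2/n+N^6/n<1$.
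\end{proof}

For $s\in\F_2^K$ and $1\le q\le c$, the \emph{slice} $(s,q)$ consists of the $q$-th edge from $u$ to $u+s$, for every site $u$ at which that edge exists. The slices partition the edges. Their number $Q=Nc$ satisfies
\begin{equation}\label{eq:Q}
|E(G)|\le QN\le3Dn\,.
\end{equation}

We identify elements of $\F_2^K$ with subsets of $\{1,\dots,K\}$. For an integer $r\ge1$, put
\[
\Xi_s=\Big\{\xi\in\F_2^K:\ \big|\,|\xi\cap s|-|s|/2\,\big|>r/2\Big\}\,.
\]
Hoeffding's inequality gives
\begin{equation}\label{eq:Xi}
|\Xi_s|\le2N\,\mathrm e^{-r^2/(2K)}\,.
\end{equation}
For a function $x$ on the sites, write $\hat x(\xi)=\sum_u(-1)^{\xi\cdot u}x(u)$.

\begin{claim}
There are coefficients $\lambda_0,\dots,\lambda_r$ and $\mu_\xi$ in $\mathbb Z[1/2]$, depending only on $K$, $s$ and $r$, such that for all $x$ and $v$,
\begin{equation}\label{eq:shift}
x(v+s)=\sum_{J\subseteq s,\ |J|\le r}\lambda_{|J|}\,x(v+J)+\sum_{\xi\in\Xi_s}\mu_\xi\,(-1)^{\xi\cdot v}\,\hat x(\xi)\,.
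\end{equation}
\end{claim}

\begin{proof}
Let $m_0=\lceil(|s|-r)/2\rceil$ and
\[
p(m)=(-1)^{m_0}\sum_{j=0}^r(-2)^j\binom{m-m_0}j\,.
\]
By the binomial theorem, $p(m)=(-1)^m$ for $m_0\le m\le m_0+r$. Hence $p(|\xi\cap s|)=(-1)^{\xi\cdot s}$ for $\xi\notin\Xi_s$.

The polynomial $p$ is an integer combination of the $\binom mj$ with $j\le r$. Moreover, $\binom{|\xi\cap s|}j$ is the $j$-th elementary symmetric polynomial in the numbers $(1-(-1)^{\xi_i})/2$, $i\in s$. Thus
\[
p(|\xi\cap s|)=\sum_{J\subseteq s,\ |J|\le r}\lambda_{|J|}(-1)^{\xi\cdot J}\qquad\text{with }\lambda_j\in\mathbb Z[1/2]\,.
\]
Put $\mu_\xi=\big((-1)^{\xi\cdot s}-p(|\xi\cap s|)\big)/N$. Then the two sides of \eqref{eq:shift} have the same Fourier transform.
\end{proof}

\section{Full construction of a one-round expansion}\label{app:B}

\begin{prop}\label{thm:upper}
Over $\mathbb C$, every graph $G$ on $n$ vertices with maximum degree at most $D$ satisfies
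\[
\mw_1(G)=O_D\Big(\frac{n\,(\log\log n)^{5/2}}{\sqrt{\log n}}\Big)\,.
\]
\end{prop}

\begin{proof}
We keep the notation of Appendix \ref{app:A} and take $r=\lceil2\sqrt{K\ln K}\,\rceil$, so that $|\Xi_s|\le2N/K^2$.

Give each edge $e$ a bit $x_e$ at its tail and a bit $x'_e$ at its head. The form $T_G$ is the sum, over all these bits, of the product of the tables with
\begin{equation}\label{eq:tests}
\prod_e[x'_e=x_e]=\prod_e\big(1-x'_e+(2x'_e-1)\,x_e\big)\,.
\end{equation}
In each slice, let $x(u)$ be the tail bit of the edge that leaves the site $u$, or $0$ if there is no such edge. An edge with its head at $v_e$ has $x_e=x(v_e+s)$. We substitute \eqref{eq:shift} for this bit in \eqref{eq:tests}.

\smallskip
\emph{The global terms.} For each slice and each $\xi\in\Xi_s$, sum over the possible values $\alpha\in\{-N,\dots,N\}$ of $\hat x(\xi)$, and replace $\hat x(\xi)$ by $\alpha$. Then expand the indicator as
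\[
[\hat x(\xi)=\alpha]=\frac1{2N+1}\sum_{\beta=0}^{2N}\zeta^{\beta(\hat x(\xi)-\alpha)}\,,\qquad\zeta=\mathrm e^{2\pi\mathrm i/(2N+1)}\,.
\]
Each summand is a product of functions of single bits. The logarithm of the number of choices of all $\alpha$ and $\beta$ is at most $(4QN/K^2)\log(2N+1)=O(Dn/K)$.

For a fixed choice, \eqref{eq:tests} has become a product of functions of single bits times
\begin{equation}\label{eq:local}
\prod_e\big(a_e+b_e\,Y(v_e,0,0)\big)\,.
\end{equation}
Here $a_e$ and $b_e$ depend only on $x'_e$, and $Y(v,0,0)$ is the first sum in \eqref{eq:shift} for the slice of $e$. With $\mathbf e_i$ the $i$-th unit vector, that sum is generated by the recursion
\begin{align*}
Y(u,K,h)&=\lambda_h\,x(u)\,,\\
Y(u,i-1,h)&=Y(u,i,h)+[i\in s,\ h<r]\;Y(u+\mathbf e_i,i,h+1)\,.
\end{align*}

\smallskip
\emph{The local terms.} Expand \eqref{eq:local} into monomials in the $Y(u,0,0)$. Then, for $i=1,\dots,K$ in turn, use
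\[
Y(u,i-1,h)^m=\sum_z\binom mz\,Y(u,i,h)^{m-z}\,Y(u+\mathbf e_i,i,h+1)^z\,,
\]
where only $z=0$ occurs unless $i\in s$ and $h<r$. Call the summation index $z(u,i,h)$. The exponent $m(u,i,h)$ of $Y(u,i,h)$ obeys
\[
m(u,i,h)=m(u,i-1,h)-z(u,i,h)+z(u+\mathbf e_i,i,h-1)\,.
\]
Consequently, the factors produced at a site $u$ depend only on the choices made at $u$, the bits at $u$ and the indices $z$ that leave or enter $u$. Each factor of \eqref{eq:local} changes site at most $r$ times. The sum of all indices $z$, over all slices, is therefore at most $H:=QNr$.

For each $u$ and $i$, collect the indices $z(u,i,h)$ of all slices into a vector with $Qr$ components, and let $t_{u,i}$ be the sum of its components. Split the sum according to the values of all the $t_{u,i}$. This multiplies the number of terms by at most $(H+1)^{NK}$, so the total number $M$ of terms satisfies $\log M=O(Dn/K)$.

Each term is carried by a graph $G_j$ on $V(G)\cup\F_2^K$. Every vertex $v$ of $G$ is joined to its site by $\deg v$ edges, which transmit its bits. For each $u$ and $i$, the sites $u$ and $u+\mathbf e_i$ are joined by $\lceil\log\binom{Qr+t_{u,i}}{t_{u,i}}\rceil$ edges, which encode the corresponding vector. Since $NK\cdot Qr=KH$ and $\sum t_{u,i}\le H$, Vandermonde's identity gives
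\[
\prod_{u,i}\binom{Qr+t_{u,i}}{t_{u,i}}\le\binom{(K+1)H}H\le\big(\mathrm e(K+1)\big)^H\,.
\]
The number of edges of $G_j$ between sites is thus at most
\[
Z=H\log\big(\mathrm e(K+1)\big)+NK=O\big(Dn\sqrt K\,(\log K)^{3/2}\big)\,.
\]

\smallskip
\emph{The schedule.} Draw uniformly a sequence of $k_0=\lceil\log K\rceil$ distinct coordinates. Split $V(G)$ successively along them, and complete the tree arbitrarily inside the $2^{k_0}$ resulting cells. This distribution does not depend on the term. Every edge of the tree has a side $S$ of one of two kinds.
\begin{itemize}
\item $S$ consists of the vertices in a subcube defined by some of the drawn coordinates. Adding the sites of that subcube to $S$ shows that $\cut_{G_j}(S)$ is at most the number of edges in the $k_0$ drawn directions. This number is the same for all such $S$, and its expectation is at most $k_0Z/K$.
\item $S$ lies inside one cell. Then $\cut_{G_j}(S)\le D|S|\le2Dn/K$.
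\end{itemize}
Altogether,
\[
\mw_1(G)\le\log M+\frac{k_0Z}K+\frac{2Dn}K=O\Big(\frac{Dn\,(\log K)^{5/2}}{\sqrt K}\Big)\,.\qedhere
\]
\end{proof}

\end{document}
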